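# The Ultra-Strong Equivalence Principle: an exact solution in expanding universes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bare vacuum stress tensor of a quantum field normally depends on the curvature. Piazza's Ultra-Strong Equivalence Principle asks for an infrared deformation of the field modes that gives this tensor its Minkowski form. So far the principle has been enforced for one term, the quadratic divergence of the energy density in a flat FRW universe. I solve it exactly. For a massless scalar in any expanding flat FRW background, I construct a deformation in which the energy and the pressure of every mode are those of flat space. The construction adds a tidal term $\ddot a/a$ to the field equation, and I show that this term is unavoidable. With the field equation left untouched, the energy density alone can still be made exactly flat, as Piazza conjectured. For massive fields the same holds above a momentum threshold, which cannot be removed. Finally, I derive the exact form of the modified expansion law for comoving distances. Its next correction is logarithmic, and in de Sitter space it has a closed form at all distances.

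## 1 Introduction and Summary

### 1.1 A flat vacuum beyond first order?

In semiclassical gravity the bare vacuum stress tensor of a free field has three kinds of contributions:

- **A** The zero-point terms already present in Minkowski space.
- **B** Divergences that depend on the curvature, normally absorbed by counterterms [6].
- **C** A finite remainder, which includes the energy of created particles.

Piazza [1–3] proposed that physics is modified in the infrared (IR) in such a way that **B** and **C** are absent in a suitable vacuum. This is the *Ultra-Strong Equivalence Principle* (USEP). He tested it on a minimally coupled scalar in a spatially flat FRW universe. Each mode keeps a conserved label $\vec n$, but spatial derivatives act on it through a different momentum $\vec k$. The quadratic divergence of the energy density cancels if

$$k=n\Big(1-\frac{a^2H^2}{2n^2}+\dots\Big).\tag{1.1}$$

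Consistency of the commutators then makes the comoving distance $\lambda$ between two comoving observers evolve:

$$\dot\lambda=\tfrac14\lambda^3\,(a^2H^2)^{\textstyle\cdot}+\dots\tag{1.2}$$

Later work compared (1.2) with supernova data [4] and studied its kinematics [5]. To my knowledge the deformation has never been taken beyond this order. Three problems remain:

- **Problem 1** It is conjectured in [1, Sec. 3.3.1] that, for a massless field, all the remaining terms of the energy density can be removed too. Even a complete series in $aH/n$ would not settle what happens to modes outside the Hubble radius.
- **Problem 2** USEP concerns the whole stress tensor, while (1.1) was designed for one component.
- **Problem 3** Eq. (1.2) is of interest at Hubble distances, where its derivation does not apply.

### 1.2 The whole stress tensor: a deformation with a tidal term

In Sec. 3 I reduce flatness of both energy and pressure to one first-order differential equation per mode. For a massless field in an expanding universe it has global solutions, with $0<k<n$ for every mode (**Result 1**). The solutions reproduce (1.1), and their large-$n$ expansion does not depend on initial data. If $aH\to0$ in the infinite conformal past, as in past-eternal de Sitter or power-law inflation, there is a unique preferred solution.

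The field equation acquires an IR correction that starts with $(\ddot a/a)\phi$. This departs from [1], where the local equation is kept intact. **Result 2** shows that there is no choice: with the local equation intact, USEP is false whenever $\ddot a\neq0$. **Result 3** gives two further obstructions, for the lowest modes of a massive field and for a big bang at finite conformal time.

### 1.3 The energy density alone, and the distance law

In Sec. 4 I return to the exact rules of [1]. Flatness of the energy density becomes the equation of a forced Morse oscillator, whose solution proves the conjecture of **Problem 1** in any non-contracting flat FRW universe (**Result 4**).

In Sec. 5 I obtain the exact version of (1.2) and its next term, of order $\lambda^5\ln\lambda$ (**Result 5**). In de Sitter space I evaluate it at all distances (**Result 6**).

The framework and the criterion for the distance law are Piazza's, and the amplitude–phase form of the modes is standard [6]. Fixing a mode's amplitude and reading off its frequency is the inverse engineering used in shortcuts to adiabaticity [10] and in backgrounds that create no particles [11, 12]. There the amplitude is freely designed between its endpoints, whereas here it is constrained at all times. The quadratic divergence of the trace in the undeformed theory, and the role of the cutoff in energy conservation, are well known [7–9].

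## 2 Deformed Fourier Modes

### 2.1 The set-up

Let $ds^2=dt^2-a^2d\vec x^{\,2}=a^2(d\tau^2-d\vec x^{\,2})$, with $a$ smooth and positive. Dots and primes denote $d/dt$ and $d/d\tau$. I write

$$h=\frac{a'}{a}=aH,\qquad \mu=m^2a^2,\qquad \Omega=\sqrt{n^2+\mu},\qquad \eta=\frac{(a^2\Omega)'}{2a^2\Omega}=h\Big(1+\frac{\mu}{2\Omega^2}\Big).$$

Note that $h'=a\ddot a$. Following [1], the field near $\vec x=0$ is

$$\phi=\int\frac{d^3n}{(2\pi)^{3/2}}\Big[\psi_n(\tau)\,e^{i\vec k\cdot\vec x}A_{\vec n}+{\rm h.c.}\Big],\qquad \vec k=k(n,\tau)\,\frac{\vec n}{n}.\tag{2.1}$$

The $A_{\vec n}$ have the usual commutators and annihilate the vacuum. A *deformation* is a choice of a real $k\ge0$ and of modes normalized by $a^2(\psi\psi^{*\prime}-\psi^*\psi')=i$. Any such mode can be written as

$$\psi=\frac{e^{-i\int W d\tau}}{\sqrt{2a^2W}},\qquad \frac{\psi'}{\psi}=v-iW,\qquad W'=-2W(v+h),\tag{2.2}$$

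with $W>0$ and $v$ real. Differentiating once more gives

$$\psi''+2h\psi'+(k^2+\mu+\Delta)\psi=0,\qquad \Delta=W^2-v^2-v'-2hv-k^2-\mu .\tag{2.3}$$

The recipe of [1] is the case $\Delta=0$, in which the Klein–Gordon equation holds at $\vec x=0$.

### 2.2 The flatness conditions

The stress tensor has its usual expression in terms of $\phi$. By isotropy its vacuum value is fixed by the energy density and the pressure,

$$(\rho,P)=\frac1{4\pi^2a^4}\int n^2dn\,(e_n,p_n),\qquad e_n=\frac{v^2+W^2+k^2+\mu}{2W},\qquad p_n=\frac{v^2+W^2-\frac13k^2-\mu}{2W}.$$

The Minkowski values for physical momentum $n/a$ are $e_n=\Omega$ and $p_n=n^2/3\Omega$. I impose them mode by mode. This removes **B** and **C** together, for any cutoff on $n$, comoving or physical.

The condition $e_n=\Omega$ reads

$$k^2=n^2-v^2-(\Omega-W)^2.\tag{2.4}$$

When it holds, computing $e_n-p_n$ shows that the pressure is flat if and only if

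$$\frac{2k^2+3\mu}{W}=\frac{2n^2+3\mu}{\Omega}.\tag{2.5}$$

Eq. (2.4) also simplifies (2.3):

$$\Delta=-v'-2hv-2W(\Omega-W).\tag{2.6}$$

I say that a function *expands to all orders* if it has an asymptotic series in $1/n$ as $n\to\infty$, uniformly on compact time intervals. If $f$ and $f'$ both do, integration in time shows that the series of $f'$ is the derivative of the series of $f$.

## 3 Making the Whole Stress Tensor Flat

### 3.1 A first-order equation

Assume $h>0$ and put $W=\Omega/(1+Y)$. Solving (2.5) for $k^2$ and substituting in (2.4) gives

$$k^2=\frac{n^2-\frac32\mu Y}{1+Y},\qquad v^2=\frac{YS^2}{(1+Y)^2},\qquad S=\sqrt{\Omega^2+\tfrac12\mu(1+Y)}.\tag{3.1}$$

Hence $Y=y^2$ for some $y\ge0$. The last relation in (2.2) becomes $Y'=2(1+Y)(\eta+v)$.

The function $Y\geq0$ cannot vanish at an interior time, because its derivative there would be $2\eta>0$. So $v$ has a fixed sign. If $v>0$, then $y'\ge S\ge n$, and at later times $k$ stays bounded as $n\to\infty$. That branch does not approach the standard theory at short distances. The only acceptable branch is $v=-yS/(1+Y)$, for which

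$$Y'=2\eta(1+Y)-2yS .\tag{3.2}$$

Conversely, a positive solution of (3.2) defines through (2.2) and (3.1) a mode with flat energy and pressure, provided $k^2\ge0$.

### 3.2 Getting rid of all the terms

> **Result 1 (exact USEP).** Let $h>0$ on $[\tau_0,\tau_1)$, and take initial values $0<y(\tau_0)\le1$, continuous in $n$.
>
> (i) For every $n>0$, eq. (3.2) has a smooth positive solution on the whole interval. If $m=0$, then $0<k<n$ and the bare stress tensor is exactly flat for every mode. If $m>0$, the same holds on each compact time interval for all $n$ above a threshold.
>
> (ii) For $\tau>\tau_0$, the functions $y$, $k^2$ and $\Delta$ expand to all orders, with coefficients independent of the initial values:
> $$k^2=n^2-h^2-\frac{h^2(h^2-2h'+\mu)}{n^2}+O(n^{-4}),\qquad \Delta=a\ddot a+O(n^{-2}).\tag{3.3}$$
>
> (iii) Let $m=0$, $h>0$ on $(-\infty,\tau_1)$, and $h\to0$ as $\tau\to-\infty$. Then each mode has exactly one solution with $y$ bounded in the far past. The conclusions of (i) and (ii) hold for it.

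*Step 1: existence.* The right-hand side of (3.2) is smooth for $Y>0$. It is at most $2\eta(1+Y)$, and it tends to $2\eta>0$ as $Y\to0$. So $Y$ can neither blow up nor reach zero, whatever its positive initial value. For $m=0$, eq. (3.1) gives $0<k<n$.

If $\eta\le n/4$, the right-hand side at $Y=1$ is at most $n-2n<0$, so the bound $Y\le1$ is preserved. Since $\eta\le3h/2$, this applies on a compact interval once $n\ge6\max h$. If also $n^2>\frac32\max\mu$, then $k^2>0$. This proves (i).

*Step 2: contraction.* Let $\bar Y=\bar y^2>0$ solve (3.2) up to an error $R$. The function $S$ is nondecreasing in $Y$ and at least $n$. Thus for $Y>\bar Y$,

$$yS(Y)-\bar yS(\bar Y)\ \ge\ n(y-\bar y)=n\,\frac{Y-\bar Y}{y+\bar y}.$$

Using this and its mirror image, one has almost everywhere

$$|Y-\bar Y|'\le\Big(2\eta-\frac{2n}{y+\bar y}\Big)|Y-\bar Y|+|R|.\tag{3.4}$$

When $y,\bar y\le1$ and $\eta\le n/4$, the bracket is at most $-n/2$.

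*Step 3: the expansion.* Write (3.2) as $yS=\eta(1+y^2)-yy'$ and insert $y=\sum_{j\ge0}y_jn^{-2j-1}$. Since $S/n=1+O(n^{-2})$, the order $n^{-2j}$ determines $y_j$ from the earlier coefficients. The first two are

$$y_0=h,\qquad y_1=h\big(h^2-h'-\tfrac14\mu\big).$$

Let $\bar y$ be the sum of the first $J$ terms. On a compact interval and for large $n$, we have $h/2n\le\bar y\le1$ and $R=O(n^{-2J})$. Then (3.4) gives

$$|Y-\bar Y|\le e^{-n(\tau-\tau_0)/2}+O(n^{-2J-1}).$$

Dividing by $y+\bar y\ge h/2n$ yields $y-\bar y=O(n^{-2J})$ for $\tau>\tau_0$. As $J$ is arbitrary, $y$ expands to all orders. So does $y'=[\eta(1+y^2)-yS]/y$, and hence so do $W,v,v',k^2$ and $\Delta$.

Substituting $y_0$ and $y_1$ in (3.1) gives the first part of (3.3). For the second, use $v=-h+O(n^{-2})$ and $W(\Omega-W)=h^2+O(n^{-2})$ in (2.6). The result is $\Delta=h'+O(n^{-2})$. This proves (ii).

*Step 4: the infinite past.* Fix $n$ and choose $\tau_n$ such that $h\le n/4$ for $\tau\le\tau_n$. A solution started from $y=1$ at a time $\tau_i<\tau_n$ obeys $y\le1$ up to $\tau_n$. By (3.4) with $R=0$, these solutions converge locally uniformly as $\tau_i\to-\infty$. The limit solves (3.2), is positive by the argument of Sec. 3.1, and extends to $\tau_1$ by Step 1.

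Suppose two solutions obey $y\le C$ in the far past. There the bracket in (3.4) is at most $2h-n/C$, which is eventually below $-n/2C$. Integrating from $-\infty$ shows that the two coincide.

Finally, for any $\tau_0$ and $n\ge4\sup_{\tau\le\tau_0}h$, this solution has $y(\tau_0)\le1$. Step 3 therefore applies. ∎

By (3.3), the momentum agrees with (1.1). The correction $\Delta$ has the same relative size, $a^2H^2/n^2$, and contains no new mass scale. For short wavelengths the field equation becomes

$$\ddot\phi+3H\dot\phi-\frac{\nabla^2\phi}{a^2}+\Big(m^2+\frac{\ddot a}{a}\Big)\phi\simeq0,\tag{3.5}$$

where $\ddot a/a$ is the tidal acceleration per unit separation of nearby comoving observers.

### 3.3 Three consequences for the massless field

**De Sitter space.** Here $h=-1/\tau$ and $h'=h^2$. Substitution shows that $y=h/n$ solves (3.2), so it is the solution of Result 1(iii). Explicitly,

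$$k=\frac{n^2}{\sqrt{n^2+h^2}},\qquad W=\frac{n^3}{n^2+h^2},\qquad \psi_n=\frac{(1+ih/n)\,e^{-in\tau}}{a\sqrt{2n}},\qquad \Delta=n^2-k^2 .\tag{3.6}$$

The mode functions are the Bunch–Davies ones, and only their momenta are deformed.

**No particles are left behind.** Suppose $\tau_1=\infty$, $a$ is bounded, and $h\to0$ in the future. By (3.2), $(1+Y)/a^2$ decreases, so $Y$ is bounded. Then $Y'=o(1)-2n\sqrt Y$, which forces $Y\to0$. Hence $(W,v,k)\to(n,0,n)$, and every mode ends in the Minkowski vacuum. The absence of created particles was the original motivation for USEP [2].

**Anisotropic expansion.** For $ds^2=dt^2-\sum_ia_i^2dx_i^2$, put $a^3=a_1a_2a_3$, $d\tau=dt/a$ and $\Omega^2=\sum_i(a/a_i)^2n_i^2$. Solve (3.2) with $S=\Omega$ and $\eta=(a^2\Omega)'/2a^2\Omega$, and take $\vec k=\vec n/\sqrt{1+Y}$. Then

$$a^2|\psi'|^2=\frac\Omega2,\qquad a^2k_ik_j|\psi|^2=\frac{n_in_j}{2\Omega},$$

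which are the flat values. The components $T_{0i}$ cancel between $\pm\vec n$. Global existence follows as in Step 1 whenever $\eta>0$, which holds if the three areas $a_ia_j$ have positive time derivative. This covers all the non-flat Kasner vacuum solutions, from any positive initial time.

### 3.4 The tidal term cannot be avoided

The next statement does not assume the form (2.1), a Gaussian state, or flatness of individual modes. Define

$$\mathcal D\phi=\ddot\phi+3H\dot\phi-\nabla^2\phi/a^2+m^2\phi .$$

> **Result 2.** Consider fields at $\vec x=0$ with a comoving cutoff $N$, and a fixed IR cutoff if needed. Assume that
>
> (a) the stress tensor has its usual expression;
>
> (b) the state is homogeneous, in the sense that ${\rm Re}\langle\phi\nabla^2\phi\rangle=-\langle(\nabla\phi)^2\rangle$;
>
> (c) the leading short-distance behavior is standard: $N^{-2}\langle\phi^2\rangle\to1/(8\pi^2a^2)$ locally uniformly in time.
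>
> If the trace of the stress tensor differs from its flat value by $o(N^2)$, then, as distributions in time,
> $${\rm Re}\langle\phi\,\mathcal D\phi\rangle=-\frac{\ddot a}{a}\langle\phi^2\rangle+o(N^2).\tag{3.7}$$
> In particular, USEP is incompatible with $\mathcal D\phi=0$ unless $\ddot a\equiv0$.

*Proof.* By (a),

$$\rho-3P=-\langle\dot\phi^2\rangle+\langle(\nabla\phi)^2\rangle/a^2+2m^2\langle\phi^2\rangle .$$

Differentiating $\langle\phi^2\rangle$ twice and using (b) turns this into

$$\rho-3P=m^2\langle\phi^2\rangle-\frac1{2a^3}\frac{d}{dt}\Big(a^3\frac{d}{dt}\langle\phi^2\rangle\Big)+{\rm Re}\langle\phi\,\mathcal D\phi\rangle .$$

By (c), the first term equals the flat trace, $m^2N^2/(8\pi^2a^2)$, up to $o(N^2)$. The limit in (c) may be differentiated as a distribution. The second term is therefore $N^2\ddot a/(8\pi^2a^3)+o(N^2)$, and (3.7) follows. ∎

So no choice of the higher orders in (1.1) can make the pressure flat. The required violation of the field equation is the one displayed in (3.5).

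### 3.5 Discussion

Result 1 has a threshold for massive fields, and it starts either at a regular time or in the infinite conformal past. Both restrictions are necessary.

> **Result 3.** Consider any deformation, with any $\Delta$.
>
> (i) If $a\to0$ at a finite conformal time, no mode can keep its flat energy all the way back to that time.
>
> (ii) If $m>0$ and $a$ takes different values at the ends of a compact interval, the modes with sufficiently small $n$ cannot keep their flat energy throughout it.

*Proof.* Since $k$ is real, (2.4) implies $|v|\le n$ and $|W-\Omega|\le n$. By (2.2), $(\ln a^2W)'=-2v$. So $\ln a^2W$ changes by at most $2n\,\delta\tau$ in a conformal time $\delta\tau$.

In case (i) this contradicts $a^2W\le a^2(\Omega+n)\to0$. In case (ii), $a^2W=ma^3+O(n)$ at both ends, which contradicts the bound as $n\to0$. ∎

Mode-by-mode USEP thus excludes a big bang with a particle horizon. In a matter-dominated model the construction has to start after the singularity, although by Result 1(ii) the series (3.3) does not depend on when it starts.

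## 4 Keeping the Field Equation Untouched

### 4.1 A Morse oscillator

I now impose $\Delta=0$, as in [1], and ask only for a flat energy density. By (2.6),

$$v'=-2hv-2W(\Omega-W).\tag{4.1}$$

Put $W=\Omega e^{-w}$. Then (2.2) gives $w'=2(v+\eta)$, and (4.1) becomes

$$w''+2hw'+4\Omega^2U_w(w)=2(\eta'+2h\eta),\qquad U(w)=\tfrac12(1-e^{-w})^2,\tag{4.2}$$

where subscripts on $U$ denote derivatives. This describes a damped and forced particle in a Morse potential. The momentum is recovered from (2.4):

$$k^2=n^2-D,\qquad D=v^2+(\Omega-W)^2 .$$

### 4.2 The conjecture for the energy density

> **Result 4.** Let $a$ be any smooth scale factor on $[\tau_0,\tau_1)$, and put $\sigma=h'+2h^2$. Every solution of (4.2) exists on the whole interval. The initial data can be chosen so that:
>
> (i) $W$, $v$ and $k^2$ expand to all orders, with
> $$k^2=n^2-h^2-\frac{\sigma^2-2h\sigma'+4\mu h^2}{4n^2}+O(n^{-4}).\tag{4.3}$$
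> On each compact interval, all modes above a threshold thus have real $k$, obey the Klein–Gordon equation, and have exactly flat energy.
>
> (ii) If $m=0$ and $h\ge0$, then $0<k\le n$ for every mode at all times. The bare energy density is then exactly that of Minkowski space.

*Step 1: existence and positivity.* Eqs. (2.2) and (4.1) give

$$D'=-4hD+4\eta\,\Omega\,(\Omega-W).\tag{4.4}$$

Since $|\Omega-W|\le\sqrt D$, the function $D$ is bounded on compact intervals. Then so are $v$, $w'$ and $w$, and the solution is global. For $m=0$, eq. (4.4) is equivalent to

$$(a^4k^2)'=4h\,a^4\,nW.\tag{4.5}$$

If $h\ge0$, a positive $k^2$ therefore stays positive. So (ii) holds as soon as $D<n^2$ initially.

*Step 2: initial data.* Because $U_w=w+O(w^2)$, eq. (4.2) determines recursively a formal series $w=\sum_{j\ge1}w_jn^{-2j}$, with $w_1=\sigma/2$. By Borel's lemma there are initial values $w(\tau_0)$ and $w'(\tau_0)$, smooth in $n$ and asymptotic to this series and to its time derivative. For these data $D(\tau_0)=O(1)$, so $D<n^2$ at large $n$.

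At small $n$ take $W=\Omega$ and $v=0$, and interpolate between the two choices. The region $D<n^2$ is a disc in the $(v,W)$ plane, contained in $W>0$. The interpolation can therefore be made inside it.

*Step 3: the remainder.* Let $\bar w$ be the sum of the first $J$ terms. Inserting it in (4.2) leaves an error $R=O(n^{-2J})$. Put $r=w-\bar w$ and

$$\mathcal E=\tfrac12r'^2+4\Omega^2V,\qquad V=U(w)-U(\bar w)-U_w(\bar w)\,r .$$

As long as $|w|,|\bar w|\le\frac14$, we have $U_{ww}\ge\frac25$ between them, and hence $V\ge r^2/5$. Direct differentiation gives

$$\mathcal E'=-2hr'^2-Rr'+8\Omega\Omega'V+4\Omega^2\bar w'\big[U_w(w)-U_w(\bar w)-U_{ww}(\bar w)r\big].$$

The square bracket is $O(r^2)$. Also $h$, $\Omega'/\Omega$ and $\bar w'$ are bounded on compact intervals, uniformly in large $n$. Therefore

$$\mathcal E'\le C\mathcal E+|R|\sqrt{2\mathcal E},$$

with $C$ independent of $n$. Initially $\sqrt{\mathcal E}=O(n^{-2J-1})$, so Gronwall's inequality yields

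$$r'=O(n^{-2J}),\qquad r=O(n^{-2J-1}).$$

For large $n$ this keeps $|w|$ strictly below $\frac14$, and the estimate holds on the whole compact interval. As $J$ is arbitrary, $w$ and $w'$ expand to all orders. In particular,

$$v=-h+\frac{\sigma'-2h\mu}{4n^2}+O(n^{-4}),\qquad \Omega-W=\frac{\sigma}{2n}+O(n^{-3}),$$

which gives (4.3). ∎

### 4.3 Discussion

Result 4 settles **Problem 1** under the rules of [1]. Unlike Result 1, however, it does not prevent particle creation.

To see this, take $m=0$ and let $a$ increase from $a_i$ at $\tau_0$ to a finite limit $a_f>a_i$ as $\tau\to\infty$. The low modes start with $W=n$ and $v=0$. Integrating (4.5),

$$a_f^4k_f^2=a_i^4n^2+2n\int a^2W\,d(a^2).$$

By the proof of Result 3, $a^2W/n$ is at most $2a_f^2$ and tends to $a_i^2$ at each time as $n\to0$. Dominated convergence gives

$$\lim_{n\to0}\frac{k_f^2}{n^2}=1-\Big(1-\frac{a_i^2}{a_f^2}\Big)^2<1 .$$

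A mode of frequency $k_f$ containing $\mathcal N$ quanta has $e_n=k_f(1+2\mathcal N)$. Since $e_n=n$, we get $\mathcal N>0$ at small $n$. Particles are created, and their energy is offset by a permanent lowering of the zero-point energy.

## 5 The Global Picture

### 5.1 The exact distance law

In this section $m=0$, and the deformation is that of Result 1 or Result 4(ii). As in [1], the field at comoving distance $\vec\lambda$ is obtained with the deformed translation operator, which amounts to putting $\vec x=\vec\lambda$ in (2.1). Its time derivative contains a term proportional to $(\vec k\cdot\vec\lambda)'$.

The criterion of [1, Sec. 3.5.2] is that this term must drop out of the commutator with $\phi(0)$:

$$\int d^3n\,|\psi_n|^2\,(\vec k\cdot\vec\lambda)'\,e^{i\vec k\cdot\vec\lambda}=0 .$$

I impose it without approximation, with the direction of $\vec\lambda$ fixed. The angular integral produces the spherical Bessel function $j_1(x)=(\sin x-x\cos x)/x^2$. Wherever $I_0\neq0$,

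$$\frac{\lambda'}{\lambda}=-\frac{I_1}{I_0},\qquad I_0=\int_0^\infty\frac{n^2k}{W}j_1(k\lambda)\,dn,\qquad I_1=\int_0^\infty\frac{n^2k'}{W}j_1(k\lambda)\,dn .\tag{5.1}$$

The integrals are defined with a factor $e^{-\epsilon k}$, in the limit $\epsilon\to0^+$. In the notation of [5], the proper distance $X=a\lambda$ obeys $\dot X=HX(1+g)$, where $g=\lambda'/(h\lambda)$.

### 5.2 The next correction is logarithmic

For both deformations we can write

$$k^2=n^2-h^2-\frac{\beta}{n^2}+O(n^{-4}),\qquad W=n-\frac{\gamma}{n}+O(n^{-3}).$$

Result 1 has $\beta=h^2(h^2-2h')$ and $\gamma=h^2$. Result 4 has $\beta=(\sigma^2-2h\sigma')/4$ and $\gamma=\sigma/2$.

> **Result 5.** At any fixed time after the initial one, as $\lambda\to0$,
> $$\lambda'=\tfrac14(h^2)'\,\lambda^3+c\,\lambda^5\ln\lambda+O(\lambda^5),\qquad c=-\tfrac1{12}\big[\beta'+\gamma\,(h^2)'\big].\tag{5.2}$$
> Explicitly, $c=\frac1{24}(4h^2h'-3h^4)'$ for Result 1, and $c=\frac1{24}\,h\,(\sigma'-2h\sigma)'$ for Result 4.

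*Proof.* For Result 1, $k^2=nW$, so $kk'=-k^2(v+h)$. For Result 4, eq. (4.5) gives $kk'=2h(nW-k^2)$. In both cases $kk'$ expands to all orders.

Eq. (2.4) gives $k^2\le2nW$ and $|v|\le n$, so $|kk'|\le2n(n+h)W$ in both cases. Since $|j_1(x)|\le x/3$, the modes below any fixed $n_0$ contribute $O(\lambda)$ to each integral.

For $n\ge n_0$, with $n_0$ large, use the variable $q=(n^2-h^2-\beta/n^2)^{1/2}$. Then $k-q=O(n^{-5})$ and $n\,dn=q\,[1+O(q^{-4})]\,dq$. The weights in (5.1) are $O(n^2)$ and $j_1$ has bounded derivative. Replacing $k$ by $q$ inside $j_1$ thus costs $O(\lambda)$, and the same replacement in the regulator has no effect in the limit. The weights become

$$\frac{n^2k}{W}dn=\big[q^2+\gamma+O(q^{-2})\big]dq,\qquad \frac{n^2k'}{W}dn=\Big[-\frac{(h^2)'}{2}+\frac{6c}{q^2}+O(q^{-4})\Big]dq .$$

With $q_0=q(n_0)$, the required integrals are

$$\int_0^\infty j_1(q\lambda)\,dq=\frac1\lambda,\qquad \int_0^\infty q^2j_1(q\lambda)\,dq=\frac2{\lambda^3},\qquad \int_{q_0}^\infty\frac{j_1(q\lambda)}{q^2}\,dq=-\frac\lambda3\ln\lambda+O(\lambda).\tag{5.3}$$

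Moving the lower limit of the first two to $q_0$ costs $O(\lambda)$. The remainders in the weights contribute $O(\lambda\ln\lambda)$ to $I_0$ and $O(\lambda)$ to $I_1$. Hence

$$I_0=\frac2{\lambda^3}+O(\lambda^{-1}),\qquad I_1=-\frac{(h^2)'}{2\lambda}-2c\,\lambda\ln\lambda+O(\lambda),$$

and (5.2) follows. ∎

The first term is (1.2), which therefore survives when the pressure is made flat too. During matter domination $h'=-h^2/2$. With $\ell=HX$, eq. (5.2) then gives

$$g=-\tfrac14\ell^2+\kappa\,\ell^4\ln\ell+O(\ell^4),$$

where $\kappa=5/12$ for Result 1 and $\kappa=9/32$ for Result 4. The correction to the leading term is thus larger, by a logarithm, than the $O(X^4)$ anticipated in [5].

### 5.3 De Sitter space at all distances

> **Result 6.** For the solution (3.6) and every $\ell=HX>0$,
> $$g(\ell)=\frac{1+B(\ell)}{1+3B(\ell)+2\ell^{-2}+4K_2(2\ell)},\qquad B(\ell)=\frac2\ell\int_0^\ell r\,K_1(2r)\,dr,\tag{5.4}$$
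> where $K_\nu$ are modified Bessel functions. In particular $0<g<1$, and $g=1-\pi/(2\ell)+O(\ell^{-2})$ at large distances.

*Proof.* Choose units with $h=1$ at the time considered, so that $\lambda=\ell$. From (3.6), $n^2/W=(n^2+1)/n$ and $k'/k=-1/(n^2+1)$.

Put $n^2+1=e^{2s}$. Then $k=2\sinh s$ and $k\,dn/n=e^s\,ds$. With $Z=\sqrt{k^2+4}=2\cosh s$, we have $ds=dk/Z$ and

$$2e^s=Z+k,\qquad 2e^{3s}=Z(k^2+1)+k^3+3k .$$

Therefore

$$-2I_1=\int_0^\infty\Big(1+\frac kZ\Big)j_1(k\ell)\,dk,\qquad 2I_0=\int_0^\infty\Big(1+k^2+\frac{3k+k^3}{Z}\Big)j_1(k\ell)\,dk .$$

The standard integral $\int_0^\infty\cos(kr)\,dk/Z=K_0(2r)$ and its derivatives give, for $r>0$,

$$\int_0^\infty\frac kZ\sin kr\,dk=2K_1(2r),\qquad \int_0^\infty\frac{k^2}Z\cos kr\,dk=2\,\partial_rK_1(2r).$$

The representation $j_1(k\ell)=\ell^{-2}\int_0^\ell r\sin kr\,dr$ then yields

$$\ell\int_0^\infty\frac kZ\,j_1(k\ell)\,dk=B(\ell).$$

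Likewise, $k^2j_1(k\ell)=\ell^{-2}\sin k\ell-k\ell^{-1}\cos k\ell$ yields

$$\ell\int_0^\infty\frac{k^3}Z\,j_1(k\ell)\,dk=\frac{2K_1(2\ell)}{\ell}-2\,\partial_\ell K_1(2\ell)=4K_2(2\ell).$$

Together with (5.3), these give (5.4). All its terms are positive, so $0<g<1$. Finally, $\int_0^\infty xK_1(x)\,dx=\pi/2$ implies $B=\pi/(4\ell)$ up to exponentially small terms, which gives the large-$\ell$ form. ∎

As a check, $B=1+\frac23\ell^2\ln\ell+O(\ell^2)$ at small $\ell$, and the denominator of (5.4) is $4\ell^{-2}+O(1)$. So $g=\frac12\ell^2+\frac16\ell^4\ln\ell+O(\ell^4)$. This agrees with (5.2), where $c=h^5/6$.

### 5.4 Discussion

Extrapolating (1.2) in de Sitter space would give $g=\ell^2/2$, which grows without bound. The exact correction saturates, and far outside the Hubble radius $\dot X\simeq2HX$.

At short distances, Result 5 rules out one way of reconciling USEP with the data. The good supernova fit found in [4] needs terms of order $\lambda$ and $\lambda^2$ in $\dot\lambda$. Neither exact deformation produces them, so they cannot come from the higher orders omitted in (1.1).

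## 6 Conclusions

For a massless scalar in an expanding flat FRW universe, USEP has an exact solution covering both energy and pressure for every mode. It extends the first-order momentum of [1] and necessarily adds a tidal term to the field equation. Without that term the full principle fails whenever $\ddot a\neq0$, while the conjecture of [1] about the energy density is true. Both deformations lead to an exact distance law, and for the first this law is explicit in de Sitter space.

These results concern a free spectator field on a prescribed homogeneous background. I have not derived the deformation from a covariant action or included back-reaction, and I make no claim about conservation of the stress tensor in excited states. Inhomogeneous geometries, black holes in particular, remain open.
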